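# Fluctuations of the empirical Wasserstein distance of stationary α-dependent sequences under optimal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the empirical measure of a stationary $\alpha$-dependent sequence with marginal distribution $\mu$. We prove that $W_1(\mu_n,\mu)$, centered at its mean, satisfies a central limit theorem and a law of the iterated logarithm under the condition of Doukhan, Massart and Rio for real partial sums. This condition is strictly weaker than the one used by Dedecker and Merlevède. We also obtain a Rosenthal inequality whose variance term is that of a real partial sum and, under the original assumptions of Dedecker and Merlevède, a strong invariance principle. For every dependence rate and every tail function, we show that the condition for the centered limit theorems cannot be weakened. The results apply to unbounded functions of intermittent maps.

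## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be a stationary sequence of integrable real random variables, with marginal distribution $\mu$ and distribution function $F$. Let $\mu_n$ and $F_n$ be the empirical measure and the empirical distribution function of $X_1,\dots,X_n$. The Wasserstein distance of order 1 between $\mu_n$ and $\mu$ is
$$W_1(\mu_n,\mu)=\int_{\mathbb R}|F_n(t)-F(t)|\,dt=\sup_{f\ 1\text{-Lipschitz}}|\mu_n(f)-\mu(f)| .$$
Let $H$ and $Q$ be the tail and quantile functions of $|X_0|$. Dedecker and Merlevède [8, Proposition 3.1] proved that, for ergodic sequences, $\sqrt n\,W_1(\mu_n,\mu)$ converges in distribution provided that
$$\int_0^\infty\sqrt{\sum_{k\ge0}\min\{\alpha(k),H(t)\}}\;dt<\infty. \tag{DM}$$
Here $\alpha(k)$ bounds a dependence coefficient $\alpha_1(k)$ defined through indicators of half lines. This improved on results of Dédé [6] and Cuny [4]. For a single Lipschitz function $f$, the central limit theorem (CLT) for $\mu_n(f)$ only requires the condition of Doukhan, Massart and Rio [11, 10]:
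$$\sum_{k\ge0}\int_0^{\alpha(k)}Q^2(u)\,du<\infty. \tag{DMR}$$
Condition (DM) implies (DMR), but not conversely. For instance, if $\alpha(k)\asymp k^{-a}$ with $a>1$ and $H(t)\asymp(t(\ln t)^b)^{-2a/(a-1)}$, then (DM) means $b>1$ and (DMR) means $b>1/2$.

For independent variables, (DMR) is a second moment condition. In that case del Barrio, Giné and Matrán [1, Theorem 5.1] showed that the CLT remains true if $W_1(\mu_n,\mu)$ is centered at its mean. A recent account, based on the Efron–Stein inequality, is given in [2]. We know of no such theorem for dependent sequences, even strongly mixing ones. The later paper [9] proves a strong invariance principle, but it assumes (DM) and strong mixing in the sense of Rosenblatt.

The purpose of this paper is to close the gap between (DM) and (DMR). We use the second order coefficient $\alpha_2$, which already appears in the Rosenthal inequality of [8]. For strongly mixing sequences and for intermittent maps, it satisfies the same bounds as $\alpha_1$. Our results are as follows.

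- Under (DMR) for $\alpha_2$, the centered distance satisfies the CLT (Theorem 3.1) and the law of the iterated logarithm (Theorem 3.4). Both rest on new deviation bounds, which also give a Rosenthal inequality (Theorem 3.2).
- Under (DM) for $\alpha_1$, which is exactly the assumption of [8], the strong invariance principle holds (Theorem 4.1). The strong mixing assumption of [9] is therefore not needed.
- For every rate $\alpha$ and every tail $H$, (DMR) is necessary for the centered CLT to hold on the whole corresponding class. Moreover, one cannot go beyond (DM) without centering, nor, if $\alpha(1)>0$, by controlling $\alpha_1$ alone (Theorem 5.1).

The previous bounds estimate $F_n(t)-F(t)$ at each level $t$ and then integrate, which leads to (DM). We keep the truncation and the blocks of Rio [16] and of [8]. We then use Lindeberg's method, with a Gaussian smoothing that depends on $t$, to write $\int|F_n-F|$ as a constant plus *real-valued* martingales plus a remainder. The variances of these martingales involve the double integral of the covariance in the two levels, which is finite under (DMR).

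## 2. Definitions and notations

Throughout, $C$ and $c$ are positive universal constants which may change from line to line.

### 2.1 Stationary sequences and dependency coefficients

Let $T$ be a bijective, bimeasurable, probability preserving transformation of $(\Omega,\mathcal A,\mathbb P)$. Let $\mathcal F_0\subseteq T^{-1}\mathcal F_0$, $\mathcal F_k=T^{-k}\mathcal F_0$ and $\mathbb E_k=\mathbb E(\cdot|\mathcal F_k)$. Let $X_0$ be $\mathcal F_0$-measurable, integrable and not a.s. zero, and let $X_k=X_0\circ T^k$. Set $H(t)=\mathbb P(|X_0|>t)$, $Q(u)=\inf\{t\ge0:H(t)\le u\}$, and
$$Y_k(t)=\mathbf 1_{X_k\le t}-F(t),\qquad S_n=\sum_{k=1}^nY_k,\qquad Z_n=\int|S_n(t)|\,dt=nW_1(\mu_n,\mu).$$

**Definition 2.1.** For $k\ge1$, let $\alpha_1(k)=\sup_t\|\mathbb E_0Y_k(t)\|_1$ and
$$\alpha_2(k)=\alpha_1(k)\vee\sup_{j\ge i\ge k}\ \sup_{s,t}\big\|\mathbb E_0(Y_i(s)Y_j(t))-\mathbb E(Y_i(s)Y_j(t))\big\|_1 .$$
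A *rate* is a nonincreasing nonnegative sequence $(\alpha(k))_{k\ge0}$ with $\alpha(0)=1$. We write $\alpha_i\le\alpha$ if $\alpha_i(k)\le\alpha(k)$ for all $k\ge1$.

These are the coefficients of [8]. Up to a universal factor, they are bounded by the strong mixing coefficients. Given a rate, let $\alpha^{-1}(u)=\min\{k\ge1:\alpha(k)\le u\}$ and
$$R_n=(\alpha^{-1}\wedge n)\,Q,\qquad \Sigma_n(t)=\sum_{k=0}^{n-1}\min\{\alpha(k),H(t)\},\qquad V_n=\int_0^1R_nQ\,du=2\int_0^\infty t\,\Sigma_n(t)\,dt .$$
We drop the index when $n=\infty$. Thus (DMR) reads $V<\infty$, and (DM) reads $\int_0^\infty\sqrt\Sigma<\infty$. Since $\Sigma_n$ is nonincreasing, $V_n\le(\int_0^\infty\sqrt{\Sigma_n})^2$. Both conditions imply $\sum_k\alpha(k)<\infty$.

If $\alpha_1\le\alpha$, then for $k\ge0$ and almost all $s,t$,
$$|\mathbb E(Y_0(s)Y_k(t))|\le\min\{\alpha(k),H(|s|\vee|t|)\},\qquad\|\mathbb E_0Y_k(t)\|_1\le2\min\{\alpha(k),H(|t|)\}. \tag{2.1}$$
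Hence, under (DMR), the kernel $\Gamma(s,t)=\sum_{k\in\mathbb Z}\mathbb E(Y_0(s)Y_k(t))$ satisfies $\iint|\Gamma|\le8V$. We set
$$\kappa^2=\sup_{\|f\|_\infty\le1}\iint f(s)f(t)\Gamma(s,t)\,ds\,dt .$$

We shall use the following result.

**Theorem A** ([8, Proposition 4.2 and Lemma 4.1]). *Assume that $T$ is ergodic, that $\alpha_1\le\alpha$ and that (DM) holds. Then $n^{-1/2}S_n$ converges in distribution in $\mathbb L^1(dt)$ to a centered Gaussian variable with covariance kernel $\Gamma$, and $(Z_n^2/n)_{n\ge1}$ is uniformly integrable.*

For $K>0$, split
$$Z_n=Z_n^K+\bar Z_n^K,\qquad Z_n^K=\int_{-K}^K|S_n(t)|\,dt. \tag{2.2}$$
Let $g_K(y)=(y\wedge K)\vee(-K)$. Then $Z_n^K$ and $\bar Z_n^K$ are the variables $Z_n$ associated with $(g_K(X_i))$ and $(X_i-g_K(X_i))$. These two sequences are monotone functions of $(X_i)$, so their coefficients are no larger. Under (DMR), the first one satisfies (DM), and for the second one $V$ is replaced by
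$$V^K=\int_0^1\alpha^{-1}(u)\,(Q(u)-K)_+^2\,du\ \xrightarrow[K\to\infty]{}\ 0 .$$

### 2.2 Intermittent maps

Let $\theta$ be a generalized Pomeau–Manneville map of parameter $\gamma\in(0,1/2)$ in the sense of [7]. An example is $\theta(x)=x(1+2^\gamma x^\gamma)$ on $[0,1/2)$ and $\theta(x)=2x-1$ on $[1/2,1]$. Let $\nu$ be its absolutely continuous invariant probability, and let $g$ be monotonic on $(0,1)$.

By [7, Proposition 1.17] and [8, Section 2.2], $(g\circ\theta^k)_{k\ge1}$ is distributed under $\nu$ as $(X_{-k})_{k\ge1}$, for an ergodic sequence with $\alpha_2(k)=O(k^{-(1-\gamma)/\gamma})$. For this reason, our almost sure results also cover the *reversed sequence* $(X_{-k})_{k\ge1}$.

## 3. CLT, moment bounds and law of the iterated logarithm

### 3.1 Central limit theorem

Under (DMR), Theorem A applied to the sequences $(g_K(X_i))$ defines a centered Gaussian variable $G$ in $\mathbb L^1_{\rm loc}(\mathbb R)$, with covariance kernel $\Gamma$.

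**Theorem 3.1.** *Assume that $T$ is ergodic, that $\alpha_2\le\alpha$ and that (DMR) holds. Then*
$$\mathcal Z=\lim_{K\to\infty}\int_{-K}^K\big(|G(t)|-\mathbb E|G(t)|\big)\,dt$$
*exists in $\mathbb L^2$, and*
$$\sqrt n\,\big(W_1(\mu_n,\mu)-\mathbb EW_1(\mu_n,\mu)\big)\longrightarrow\mathcal Z\quad\text{in distribution.}$$
*Moreover $n\operatorname{Var}W_1(\mu_n,\mu)\to\operatorname{Var}\mathcal Z$.*

If (DM) holds, then $\sqrt n\,\mathbb EW_1(\mu_n,\mu)\to\int\mathbb E|G(t)|\,dt$, and this is the limit found in [8]. In general, $G$ need not be integrable.

**Example.** In the setting of Section 2.2, (DMR) holds as soon as
$$\int_0^\infty t\,H(t)^{\frac{1-2\gamma}{1-\gamma}}\,dt<\infty. \tag{3.1}$$
This is the condition given in [7] for the Birkhoff sums of $g$. As noted in [8, Section 3.1], it holds for any $b>1/2$ in the two following cases:

1. $g$ is positive and nonincreasing, and $g(x)=O(x^{-(1-2\gamma)/2}|\ln x|^{-b})$ near $0$;
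2. $g$ is positive and nondecreasing, and $g(x)=O((1-x)^{-(1-2\gamma)/(2-2\gamma)}|\ln(1-x)|^{-b})$ near $1$.

Theorem 3.1 thus applies for $b>1/2$, whereas [8] requires $b>1$.

**Proof of Theorem 3.1.** We use Theorem 3.2 below. If $(\mathcal N,\mathcal N')$ is a standard Gaussian pair with correlation $\rho$, then
$$\frac{\rho^2}{\pi}\le\operatorname{Cov}(|\mathcal N|,|\mathcal N'|)=\frac2\pi\Big(\sqrt{1-\rho^2}+\rho\arcsin\rho-1\Big)\le|\rho|. \tag{3.2}$$
Let $\mathcal Z_K$ be the integral in the statement. By (3.2), for $K'>K$,
$$\operatorname{Var}(\mathcal Z_{K'}-\mathcal Z_K)\le\iint_{|s|,|t|>K}|\Gamma(s,t)|\,ds\,dt ,$$
so $\mathcal Z$ exists. By Theorem A, $n^{-1/2}(Z_n^K-\mathbb EZ_n^K)$ converges to $\mathcal Z_K$ in distribution, with convergence of the second moments. By Theorem 3.2, $\sup_nn^{-1}\operatorname{Var}\bar Z_n^K\le CV^K$. The result follows from (2.2) by letting $K\to\infty$. ∎

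### 3.2 A variance bound and a Rosenthal type inequality

**Theorem 3.2.** *Assume that $\alpha_2\le\alpha$. For any $p\ge2$ there is a constant $C_p$, depending only on $p$, such that*
$$\big\|W_1(\mu_n,\mu)-\mathbb EW_1(\mu_n,\mu)\big\|_p^p\le C_p\bigg(\Big(\frac{V_n}n\Big)^{p/2}+\frac1{n^{p-1}}\int_0^1(\alpha^{-1}(u)\wedge n)^{p-1}Q^p(u)\,du\bigg).$$
*In particular,*
$$\operatorname{Var}W_1(\mu_n,\mu)\le\frac Cn\sum_{k=0}^{n-1}\int_0^{\alpha(k)}Q^2(u)\,du .$$

**Remark.** The bound has the same form as Rio's inequality for real partial sums [16, Theorem 6.3]. In the uncentered inequality of [8, Proposition 3.5], the place of $V_n$ is taken by $(\int\sqrt{\Sigma_n})^2$, which may be unbounded under (DMR). For Lipschitz observables of slowly mixing dynamical systems, centered moment bounds also follow from the concentration inequalities of [14].

The proof rests on the following decomposition. Write $Z_{j,k}=\int|S_k(t)-S_j(t)|\,dt$.

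**Proposition 3.3.** *Assume that $\alpha_2\le\alpha$. Let $n\ge1$ and $0<\lambda\le x$, with $nV_n\le x^2$. There exist an integer $q\in[1,n]$, a random variable $\mathcal E\ge0$ and numbers $m(1),\dots,m(N)$, where $N=[n/q]$, such that*
$$\mathbb E\,\mathcal E\le Cn\int_0^1Q(u)\mathbf 1_{R_n(u)>\lambda}\,du,\qquad0\le m(l)\le C\Big(x+\sqrt{(l-1)q}\int_0^\lambda\sqrt{\Sigma_n(t)}\,dt\Big), \tag{3.3}$$
*and the following properties hold.*

1. *If $0\le j\le k\le n$ and $k-j\le q$, then $Z_{j,k}\le2\lambda+\mathcal E$.*
2. *For any integers $0\le a<b\le N$, there are three real martingales starting from $0$, with increments bounded by $16\lambda$ and predictable quadratic variations bounded by $C(nV_n+\lambda\mathcal E)$, such that*
$$|Z_{aq,bq}-m(b-a)|\le C(x+\mathcal E)+\mathcal M^*_{a,b}, \tag{3.4}$$
$$\max_{aq\le k\le bq}Z_{aq,k}\le m(b-a)+C(x+\mathcal E)+\mathcal M^*_{a,b}. \tag{3.5}$$
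*Here $\mathcal M^*_{a,b}$ is the sum of the maximal absolute values of the three martingales.*

**Proof of Proposition 3.3.**

*Step 1. Truncation.* Let
$$v=\inf\{u\in[0,1]:R_n(u)\le\lambda\},\qquad M=Q(v),\qquad q=\alpha^{-1}(v)\wedge n .$$
Since $R_n$ is nonincreasing and right continuous, $qM\le\lambda$. Moreover,
$$vM+\int_M^\infty H(t)\,dt=\int_0^vQ(u)\,du=\int_0^1Q(u)\mathbf 1_{R_n(u)>\lambda}\,du. \tag{3.6}$$
The variable $\mathcal E'=\sum_{k=1}^n\int_{|t|>M}|Y_k(t)|\,dt$ has mean at most $2n\int_M^\infty H$. Item 1 holds for any $\mathcal E\ge\mathcal E'$.

If $q=n$ or $M=0$, the proposition holds with $\mathcal E=\mathcal E'$, $m=0$ and zero martingales. We now assume that $q<n$ and $M>0$, so that $\delta:=\alpha(q)\le v$. In the rest of the proof, the integrals in $s$ and $t$ are over $[-M,M]$.

*Step 2. Blocks.* Write $\hat{\mathbb E}_i=\mathbb E_{iq}$, and set
$$U_i(t)=\sum_{k=(i-1)q+1}^{iq}Y_k(t),\qquad\xi_i(t)=U_i(t)-\hat{\mathbb E}_{i-2}U_i(t).$$
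Then $|\xi_i|\le2q$, $\hat{\mathbb E}_{i-2}\xi_i=0$ and $\|\xi_i(t)-U_i(t)\|_1\le q\delta$. For $j\in\{i-1,i\}$, this and the definition of $\alpha_2$ give
$$\|\xi_i(s)\xi_j(t)-U_i(s)U_j(t)\|_1\le3q^2\delta,\qquad\big\|\hat{\mathbb E}_{j-2}(U_i(s)U_j(t))-\mathbb E(U_i(s)U_j(t))\big\|_1\le q^2\delta. \tag{3.7}$$
By (2.1),
$$|\mathbb E(U_i(s)U_i(t))|\le2q\,\Sigma_n(|s|\vee|t|). \tag{3.8}$$

Let $\tau(t)=\mathbb E\xi_1^2(t)+2\mathbb E(\xi_1(t)\xi_2(t))$. Since $\xi_i$ and $\xi_j$ are orthogonal for $|i-j|\ge2$, we have $\tau=\lim_l l^{-1}\mathbb E(\xi_1+\dots+\xi_l)^2\ge0$. Also $\mathbb E\xi_1^2\le\mathbb EU_1^2$, so that
$$\tau(t)\le\min\{3q^2,\,6q\Sigma_n(|t|)\}.$$

The deviations of the conditional second moments are measured by
$$e_i(s,t)=\big|\hat{\mathbb E}_{i-2}(\xi_i(s)\xi_i(t))-\mathbb E(U_i(s)U_i(t))\big|,$$
$$h_i(t)=\sum_{j,l\in\{i-1,i\}}\big|\hat{\mathbb E}_{i-3}(\xi_j(t)\xi_l(t))-\mathbb E(\xi_j(t)\xi_l(t))\big| .$$
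By (3.7), both have mean at most $Cq^2\delta$. Define
$$\mathcal E_i=\frac1\lambda\Big(\iint\hat{\mathbb E}_{i-3}e_i(s,t)\,ds\,dt+M\!\int h_i(t)\,dt\Big),\qquad\mathcal E=\mathcal E'+\sum_{i=1}^N\Big(\mathcal E_i+\int|U_i-\xi_i|\,dt\Big).$$
As $qM\le\lambda$, each term of the last sum has mean at most $CqM\delta$. Together with (3.6), this proves the first bound in (3.3).

Finally, let $\zeta_i=\xi_i^2+\xi_{i-1}^2+\tau$ and $\Theta_i=\int|t|\,\zeta_i(t)\,dt$. Then $\zeta_i\le11q^2$ and $\mathbb E\zeta_i(t)\le10q\Sigma_n(|t|)$. Therefore
$$\hat{\mathbb E}_{i-3}\Theta_i\le10qV_n+\lambda\mathcal E_i. \tag{3.9}$$

*Step 3. Smoothing.* Let $\mathcal N$ be a standard Gaussian variable. For $w>0$, the function $\phi_w(y)=\mathbb E|y+\sqrt w\,\mathcal N|$ satisfies
$$0\le\phi_w(y)-|y|\le\sqrt w,\qquad|\phi_w'|\le1,\qquad|\phi_w''|\le w^{-1/2},\qquad|\phi_w'''|\le w^{-1}.$$
For $0<|t|\le M$, we smooth at the scale
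$$\eta(t)=\frac{x}{\sqrt{|t|M}},\qquad\text{so that}\qquad\int\eta(t)\,dt=4x\quad\text{and}\quad\eta\ge\frac xM\ge q .$$
Let $m(l)=\int\phi_{\eta^2(t)+l\tau(t)}(0)\,dt$. The second bound in (3.3) follows from $\sqrt{l\tau}\le\sqrt\tau+\sqrt{(l-1)\tau}$, the two bounds on $\tau$, and $M\le qM\le\lambda$.

Fix $a<b$, and omit $t$ from the notation. For $a\le i\le b$, set
$$\Xi_i=\xi_{a+1}+\dots+\xi_i,\qquad f_i=\phi_{\eta^2+(b-i)\tau},\qquad\Phi_i=\int f_i(\Xi_i)\,dt .$$
Then
$$\Phi_a=m(b-a),\qquad\int|\Xi_i|\,dt\le\Phi_i,\qquad\Phi_b\le\int|\Xi_b|\,dt+4x,\qquad\Big|Z_{aq,iq}-\int|\Xi_i|\,dt\Big|\le\mathcal E .$$
In view of Item 1, the inequalities (3.4) and (3.5) will follow from
$$\max_{a\le i\le b}|\Phi_i-\Phi_a|\le C(x+\mathcal E)+\mathcal M_{a,b}^*. \tag{3.10}$$

*Step 4. Expansion of the increments.* Let $\Delta_i=\Phi_i-\Phi_{i-1}$. We have $f_{i-1}(y)=\mathbb Ef_i(y+\sqrt\tau\,\mathcal N)$. Since $f_i$ is 1-Lipschitz,
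$$|\Delta_i|\le\int(|\xi_i|+\sqrt\tau)\,dt\le8\lambda .$$
By Taylor's formula, $|f_{i-1}-f_i-\frac\tau2f_i''|\le\tau^{3/2}\eta^{-2}$. Hence, for $i\ge a+3$,
$$\begin{aligned}f_i(\Xi_i)-f_{i-1}(\Xi_{i-1})&=f_i'(\Xi_{i-1})\,\xi_i+\tfrac12f_i''(\Xi_{i-1})(\xi_i^2-\tau)+O(q\eta^{-2}\zeta_i)\\&=f_i'(\Xi_{i-2})\,\xi_i+\tfrac12f_i''(\Xi_{i-3})(\xi_i^2+2\xi_i\xi_{i-1}-\tau)+O(q\eta^{-2}\zeta_i),\end{aligned}$$
with universal implied constants. For the second line we expanded $f_i'$ at $\Xi_{i-2}$, and then moved the arguments of $f_i''$ by at most $4q$. Integrating the three terms in $t$, we write $\Delta_i=\Delta_i^{(1)}+\Delta_i^{(2)}+\Delta_i^{(3)}$.

We first bound the conditional means. We have $\hat{\mathbb E}_{i-3}\Delta_i^{(1)}=0$. By the definition of $\tau$,
$$|\hat{\mathbb E}_{i-3}\Delta_i^{(2)}|\le\int\eta^{-1}h_i\,dt\le\frac Mx\int h_i\,dt\le\mathcal E_i .$$
Since $\eta^{-2}=|t|M/x^2$ and $qM\le x$, we have $|\Delta_i^{(3)}|\le C\Theta_i/x$. By (3.9) and $nV_n\le x^2$, it follows that
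$$\sum_{i=a+3}^b|\hat{\mathbb E}_{i-3}\Delta_i|\le C\Big(\frac{nV_n}x+\mathcal E\Big)\le C(x+\mathcal E). \tag{3.11}$$

We next bound the conditional variances. The factor $f_i'(\Xi_{i-2})$ is $\mathcal F_{(i-2)q}$-measurable and bounded by 1. Hence, by (3.8),
$$\hat{\mathbb E}_{i-2}(\Delta_i^{(1)})^2\le\iint\big|\hat{\mathbb E}_{i-2}(\xi_i(s)\xi_i(t))\big|\,ds\,dt\le8qV_n+\iint e_i(s,t)\,ds\,dt .$$
Since $q\le\eta$, we have $|\Delta_i^{(2)}|+|\Delta_i^{(3)}|\le C\int\eta^{-1}\zeta_i\,dt$. By the Cauchy–Schwarz inequality,
$$\Big(\int\eta^{-1}\zeta_i\,dt\Big)^2\le\int\eta^{-2}\zeta_i\,dt\int\zeta_i\,dt\le\frac M{x^2}\,\Theta_i\cdot22q^2M\le22\,\Theta_i .$$
Using (3.9) again, we obtain
$$\sum_{i=a+3}^b\hat{\mathbb E}_{i-3}\Delta_i^2\le C(nV_n+\lambda\mathcal E). \tag{3.12}$$

The three martingales are the partial sums of $\Delta_i-\hat{\mathbb E}_{i-3}\Delta_i$, $a+3\le i\le b$, along the residue classes modulo 3. Their increments are bounded by $16\lambda$, and (3.12) bounds their predictable variations. The first two increments $\Delta_i$ contribute at most $16\lambda$, so (3.10) follows from (3.11). ∎

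**Proof of Theorem 3.2.** We may assume that $V_n<\infty$. We start with a variant of the classical good-$\lambda$ argument [3].

Let $\mathcal M$ be a finite martingale starting from $0$, with increments bounded by $y$. Assume that its predictable variation is at most $w+\mathcal R$, where $w\le y^2$ is a constant and $\mathcal R\ge0$ is any random variable. Then, for any integer $r\ge1$,
$$\mathbb P(\max|\mathcal M|\ge2ry)\le(w/y^2)^r+r\,\mathbb E(\mathcal R)/y^2. \tag{3.13}$$
Indeed, let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|\mathcal M-\mathcal M_{\sigma_j}|\ge y$. The event in (3.13) implies $\sigma_r<\infty$. By optional stopping,
$$y^2\,\mathbb P(\sigma_{j+1}<\infty)\le\mathbb E\big((w+\mathcal R)\mathbf 1_{\sigma_j<\infty}\big)\le w\,\mathbb P(\sigma_j<\infty)+\mathbb E\mathcal R ,$$
and (3.13) follows by induction.

Let $x^2\ge nV_n$. Apply Proposition 3.3 with $\lambda=x$, $a=0$ and $b=N$. Then use Markov's inequality for $\mathcal E$, and (3.13) with $y$ a large universal multiple of $x$. This gives
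$$\mathbb P\big(|Z_n-m(N)|>Crx\big)\le3\Big(\frac{nV_n}{x^2}\Big)^r+\frac{Crn}x\int_0^1Q(u)\mathbf 1_{R_n(u)>x}\,du .$$
The number $m(N)$ depends on $x$. To remove it, let $Z_n'$ be an independent copy of $Z_n$. For all $x>0$,
$$\mathbb P\big(|Z_n-Z_n'|>Crx\big)\le6\min\Big\{1,\frac{nV_n}{x^2}\Big\}^r+\frac{Crn}x\int_0^1Q(u)\mathbf 1_{R_n(u)>x}\,du .$$
Choose $r>p/2$, multiply by $x^{p-1}$ and integrate. We get
$$\|Z_n-\mathbb EZ_n\|_p^p\le\|Z_n-Z_n'\|_p^p\le C_p\Big((nV_n)^{p/2}+n\int_0^1R_n^{p-1}Q\,du\Big).\qquad∎$$

### 3.3 Law of the iterated logarithm

**Theorem 3.4.** *Under the assumptions of Theorem 3.1, almost surely,*
$$\limsup_{n\to\infty}\frac{Z_n-\mathbb EZ_n}{\sqrt{2n\ln\ln n}}=\kappa\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{Z_n-\mathbb EZ_n}{\sqrt{2n\ln\ln n}}=0 .$$
*The same holds for the reversed sequence.*

In particular, $\sqrt{n/\ln\ln n}\;W_1(\mu_n,\mu)$ is almost surely bounded if and only if its expectation is bounded.

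**Example (continued).** Theorem 3.4 holds for the empirical measure of $g\circ\theta,\dots,g\circ\theta^n$ under (3.1).

**Proof of Theorem 3.4.** We first show that, in both directions of time,
$$\limsup_{n\to\infty}\frac{|Z_n-\mathbb EZ_n|}{\sqrt{n\ln\ln n}}\le C\sqrt V\quad\text{a.s.} \tag{3.14}$$
Let $n$ be a large power of 2, and let $L=\ln\ln n$. Apply Proposition 3.3 with $x=\sqrt{VnL}$ and $\lambda=\lambda_n=\sqrt{Vn/L}$. Since $n/x=\lambda_n/V$ and $\lambda_n$ grows geometrically along the powers of 2,
$$\sum_n\mathbb P(\mathcal E>x)\le\frac CV\int_0^1Q(u)\sum_n\lambda_n\mathbf 1_{\lambda_n<R(u)}\,du<\infty .$$

Let $d=\lceil N/\ln n\rceil$. Consider the grid made of $N$ and of the multiples of $d$ in $[0,N]$; it has $O(\ln n)$ points. By the Cauchy–Schwarz inequality,
$$\int_0^\lambda\sqrt{\Sigma(t)}\,dt\le\sqrt{\Sigma(0)}+\sqrt{V\ln\lambda}=O(\sqrt{\ln n}).$$
Since $(d-1)q\le n/\ln n$, the bound (3.3) gives $m(l)\le Cx$ for all $l\le d$, when $n$ is large.

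Freedman's inequality [12] states that, for a martingale with increments bounded by $y$,
$$\mathbb P\big(\max|\mathcal M|\ge z,\ \langle\mathcal M\rangle\le w\big)\le2\exp\Big(-\frac{z^2}{2(w+yz)}\Big).$$
On $\{\mathcal E\le x\}$, the martingales of Proposition 3.3 satisfy $\langle\mathcal M\rangle\le Cx^2/L$, and their increments are bounded by $16x/L$. So there is a universal constant $A$ such that
$$\mathbb P(\mathcal M^*_{a,b}>Ax,\ \mathcal E\le x)\le6(\ln n)^{-4}.$$
Let $\Omega_n$ be the event that $\mathcal E\le x$ and that $\mathcal M^*_{a,b}\le Ax$ for all grid points $a<b$. Then $\sum_n\mathbb P(\Omega_n^c)<\infty$ along the powers of 2.

Given $0\le j\le k\le n$, let $a$ and $b$ be the largest grid points with $aq\le j$ and $bq\le k$. On $\Omega_n$, Item 1 and (3.5) give
$$|Z_{j,k}-Z_{aq,bq}|\le Z_{aq,j}+Z_{bq,k}\le Cx .$$
By (3.4), it follows that $|Z_{j,k}-m(b-a)|\le Cx$ on $\Omega_n$, with $m(0)=0$. Now $\mathbb P(\Omega_n)\ge1/2$ for large $n$, and $\operatorname{Var}Z_{j,k}\le CnV$ by Theorem 3.2. Hence $|\mathbb EZ_{j,k}-m(b-a)|\le Cx$, and
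$$\max_{0\le j\le k\le n}|Z_{j,k}-\mathbb EZ_{j,k}|\le Cx\quad\text{on }\Omega_n .$$
This bound covers all subintervals of $[1,n]$. By stationarity and the Borel–Cantelli lemma, (3.14) follows in both directions of time.

We now use (2.2). By Theorem 4.1 below,
$$\limsup_{n\to\infty}\frac{Z_n^K}{\sqrt{2n\ln\ln n}}=\kappa_K\quad\text{a.s.},$$
where $\kappa_K$ is defined as $\kappa$ with $\Gamma$ restricted to $[-K,K]^2$. Since $Z_n^K\ge0$ and $\mathbb EZ_n^K=O(\sqrt n)$, the corresponding lower limit is $0$. By (3.14), the term $\bar Z_n^K-\mathbb E\bar Z_n^K$ changes these two limits by at most $C\sqrt{V^K}$. Finally $\kappa_K\to\kappa$, because $\Gamma$ is integrable. Letting $K\to\infty$ ends the proof. ∎

## 4. A strong invariance principle in $\mathbb L^1(dt)$

In this section only $\alpha_1$ is used.

**Theorem 4.1.** *Assume that $T$ is ergodic, that $\alpha_1\le\alpha$ and that (DM) holds. There is a stationary sequence $(D_k)$ of $\mathbb L^1(dt)$-valued martingale differences, with covariance kernel $\Gamma$, such that*
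$$\int\Big|S_n(t)-\sum_{k=1}^nD_k(t)\Big|\,dt=o(\sqrt n)\quad\text{a.s.} \tag{4.1}$$
*Enlarging the probability space if necessary, there are i.i.d. centered Gaussian variables $G_k$ in $\mathbb L^1(dt)$, with covariance kernel $\Gamma$, such that*
$$nW_1(\mu_n,\mu)=\int\Big|\sum_{k=1}^nG_k(t)\Big|\,dt+o(\sqrt{n\ln\ln n})\quad\text{a.s.} \tag{4.2}$$
*Moreover $\limsup_n Z_n/\sqrt{2n\ln\ln n}=\kappa$ almost surely, and this last property also holds for the reversed sequence.*

The approximation (4.2) was obtained in [9] for strongly mixing sequences, and in [4] under a condition stronger than (DM). The martingale-coboundary decomposition below is that of [8], and we deduce (4.2) from the martingale case as in [9]. The new point is the control of the coboundary in the next lemma. Its proof is in the spirit of the maximal inequality of [10]. Other conditions for a coboundary to be negligible are given in [13].

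**Lemma 4.2.** *Let $y_0,u_0$ be integrable and $\mathcal F_0$-measurable, and let $y_k=y_0\circ T^k$ and $u_k=u_0\circ T^k$. Assume that $\mathbb E_{-1}(y_0+u_0)=u_{-1}$ and that $L=\mathbb E\big(|y_0|(|y_0|+|u_0|)\big)<\infty$. Then $d_0=y_0+u_0-u_{-1}$ satisfies $\mathbb Ed_0^2=\mathbb E(y_0^2+2y_0u_0)$. Moreover,*
$$\lim_{|n|\to\infty}\frac{u_n}{\sqrt{|n|}}=0\quad\text{a.s.}\qquad\text{and}\qquad\mathbb E\sup_{n\ne0}\frac{|u_n|}{\sqrt{|n|}}\le C\big(\|u_0\|_1+\sqrt L\big).$$

**Proof of Lemma 4.2.** For $x>0$, let $h$ be the even function with $h(0)=0$ and $h'(z)=2\min(z,x)$ for $z\ge0$. By stationarity,
$$\mathbb E\big(h(u_{-1}+d_0)-h(u_{-1})-h'(u_{-1})d_0\big)=\mathbb E\big(h(u_0+y_0)-h(u_0)\big).$$
Let $x\to\infty$. The left integrand lies in $[0,d_0^2]$ and tends to $d_0^2$. The right integrand is dominated by $2|y_0|(|y_0|+|u_0|)$ and tends to $y_0^2+2y_0u_0$. Fatou's lemma and dominated convergence give the first claim.

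Now let $\psi(z)=(|z|-x)_+$ and $b_k=|y_k|\mathbf 1_{|y_k|+|u_k|>x}$. Then $\psi(u_k+y_k)\le\psi(u_k)+b_k$. By Jensen's inequality, $N_k=\psi(u_k)+b_1+\dots+b_k$ is therefore a nonnegative submartingale. On $B=\{|u_0|\le x\}$ we have $N_0=0$, so Doob's inequality gives
$$x\,\mathbb P\Big(B\cap\big\{\max_{0\le k\le n}|u_k|\ge2x\big\}\Big)\le\mathbb E\big((N_n-N_0)\mathbf 1_B\big)\le\mathbb E(N_n-N_0)=n\,\mathbb Eb_0 .$$
Take $n=4^{j+1}$ and $x=2^jz$, and sum over $j\ge0$. For every $z>0$,
$$\sum_{j\ge0}\mathbb P\Big(\max_{0\le k\le4^{j+1}}|u_k|\ge2^{j+1}z\Big)\le\sum_{j\ge0}\mathbb P(|u_0|>2^jz)+\frac{8L}{z^2}<\infty .$$
By stationarity, the same bound holds for the maxima over $-4^{j+1}\le k\le0$. The Borel–Cantelli lemma gives the almost sure convergence. Twice the right-hand side bounds $\mathbb P(\sup_{n\neq0}|u_n|/\sqrt{|n|}>2z)$, and integrating over $z\ge\sqrt L$ gives the last claim. ∎

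**Proof of Theorem 4.1.** Let $A_k(t)=\sum_{j>k}\mathbb E_kY_j(t)$ and $D_k=Y_k+A_k-A_{k-1}$. By (2.1), for almost every $t$, Lemma 4.2 applies to $(Y_0(t),A_0(t))$, and both $\|A_0(t)\|_1$ and $L$ are at most $2\Sigma(|t|)$.

Since $\Sigma$ is bounded, (DM) implies $\int(\Sigma+\sqrt\Sigma)<\infty$. Hence, almost surely, $\sup_{n\ne0}|A_n(t)|/\sqrt{|n|}$ is integrable in $t$. By Fubini's theorem and dominated convergence,
$$\int|A_n(t)|\,dt=o(\sqrt{|n|})\quad\text{a.s., as }|n|\to\infty .$$
This proves (4.1), and its analogue for the reversed sequence. The first claim of the lemma and polarization give $\mathbb E(D_0(s)D_0(t))=\Gamma(s,t)$. In particular $\int\|D_0(t)\|_2\,dt<\infty$.

Under this last condition, Cuny [4, Proposition 3.3 and the remarks following it] proved two facts for ergodic martingale differences in $\mathbb L^1(dt)$:

- the sums $\sum_{k=1}^nD_k$ can be approximated by i.i.d. Gaussian sums, with an almost sure error $o(\sqrt{n\ln\ln n})$ in norm;
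- the sequences $\sum_{k=1}^nD_{\pm k}/\sqrt{2n\ln\ln n}$ are almost surely relatively compact.

The first fact gives (4.2). Next, for $f\in\mathbb L^\infty$, the real variables $\int fD_{\pm k}\,dt$ satisfy the law of the iterated logarithm with variance $\iint f(s)f(t)\Gamma(s,t)\,ds\,dt$. This is [17] for martingales, and [5, Corollary 2.5] for reverse martingales. Let $f$ range over a countable weak\* dense subset of the unit ball. By relative compactness, the upper limit of the norm is then $\kappa$. ∎

## 5. Optimality of the quantile conditions

In this section, $\alpha$ is a given rate and $H:\mathbb R_+\to[0,1]$ is a given nonincreasing, right continuous, integrable function, with generalized inverse $Q$. For $i=1,2$, let $\mathcal C_i$ be the class of stationary sequences with $T$ ergodic, $\alpha_i\le\alpha$ and $\mathbb P(|X_0|>t)\le H(t)$ for all $t$.

**Theorem 5.1.**

1. *If (DMR) fails, then $\mathcal C_2$ contains a $\beta$-mixing sequence such that $\sqrt n(W_1(\mu_n,\mu)-c_n)$ is tight for no choice of constants $c_n$, and such that $\limsup_n(Z_n-\mathbb EZ_n)/\sqrt{n\ln\ln n}=\infty$ almost surely.*
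2. *If (DM) fails, then $\mathcal C_2$ contains a $\beta$-mixing sequence such that $\sqrt n\,W_1(\mu_n,\mu)$ is not tight.*
3. *If (DM) fails and $\alpha(1)>0$, then $\mathcal C_1$ contains a sequence such that $\sqrt n(W_1(\mu_n,\mu)-c_n)$ is tight for no choice of constants $c_n$.*

No regularity is required of $\alpha$ or $H$. For real partial sums, the optimality of (DMR) was first studied in [11]. Together with Theorems A, 3.1 and 3.4, we obtain the following characterizations, where Item 3 of Theorem 5.1 requires $\alpha(1)>0$.

| Property, for every sequence of the class | holds if and only if |
|---|---|
| centered CLT on $\mathcal C_2$ | (DMR) |
| centered law of the iterated logarithm on $\mathcal C_2$ | (DMR) |
| uncentered CLT on $\mathcal C_1$, or on $\mathcal C_2$ | (DM) |
| centered CLT on $\mathcal C_1$, when $\alpha(1)>0$ | (DM) |

### 5.1 A family of moving maxima

The examples are built from Poisson moving maxima, a classical model in extreme value theory [15]. We may assume that $\alpha(k)\to0$. Otherwise we replace $\alpha(k)$ by $\min\{\alpha(k),1/(k+1)\}$, which is not summable, so that both conditions still fail.

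Let $\ell(w)=\alpha^{-1}(2w)$ for $0<w<1/10$. Consider a Poisson process on $\mathbb Z\times(0,1/10)$, with intensity $dw/\ell(w)$ on each fibre. We say that a point $(i,w)$ *covers* $k$ if $i\le k<i+\ell(w)$. For a Borel set $J\subset(0,1/10)$, let
$$X_k^J=\max\{Q(w):\ w\in J,\ (i,w)\text{ is a point covering }k\},\qquad\max\emptyset=0 .$$
Let $\mathcal F_0$ be generated by the points with $i\le0$. The underlying shift is Bernoulli, hence ergodic. For $t\ge0$, write $J_t=J\cap(0,H(t))$, and let $|J_t|$ be its Lebesgue measure. Then
$$\mathbb P(X_0^J>t)=1-e^{-|J_t|}\le H(t).$$

For $k\ge1$, the probability that some point with $i\le0$ covers $k$ is at most $|\{\ell>k\}|\le\alpha(k)/2$. Outside this event, $(X_j^J)_{j\ge k}$ coincides with a sequence independent of $\mathcal F_0$. The variables $Y_i(s)$ and $Y_i(s)Y_j(t)$ have oscillation at most 1. It follows that $\alpha_2\le\alpha$, and that the $\beta$-mixing coefficients are bounded by $\alpha$. In particular $X^J\in\mathcal C_2$.

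For $0\le s\le t$, the Poisson structure gives
$$\mathbb E(Y_0(s)Y_k(t))=e^{-|J_s|-|J_t|}(e^{p_k}-1),\qquad p_k=\int_{J_t}\Big(1-\frac{|k|}{\ell(w)}\Big)_+dw\le|J_t| .$$
This covariance lies between $\frac45p_k$ and $p_k$. Set
$$\Sigma_J(t)=\int_{J_t}\ell(w)\,dw,\qquad V_J=\int_J\ell\, Q^2\,dw=2\int_0^\infty t\,\Sigma_J(t)\,dt .$$
Summing over $k\in\mathbb Z$, we get
$$\tfrac45\,\Sigma_J(t)\le\Gamma(s,t)\le\Sigma_J(t),\qquad0\le s\le t. \tag{5.1}$$
The kernel $\Gamma$ vanishes if $s<0$. Finally, for $0<\varepsilon\le1/10$,
$$V_{(0,\varepsilon)}\ge\frac12\int_0^{2\varepsilon}\alpha^{-1}Q^2\,du,\qquad\text{and}\qquad\Sigma_{(0,\varepsilon)}(t)\ge\frac12\Sigma(t)\ \text{ if }H(t)\le\varepsilon. \tag{5.2}$$

For Items 1 and 3, we shall choose recursively intervals $I_m=(u_m,v_m)$ and integers $n_m\ge m$ such that
$$0<v_{m+1}\le u_m<v_m<\frac1{10},\qquad2n_m\int_0^{v_{m+1}}Q(u)\,du\le2^{-m}. \tag{5.3}$$

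### 5.2 Proof of Theorem 5.1

*Proof of Item 1.* Given $v_m$, use (5.2) to choose $u_m$ with $V_{I_m}\ge m$. Let $J=I_1\cup\dots\cup I_m$. The sequence $X^J$ is bounded and has a finite range of dependence, so Theorems 3.1 and 3.4 apply to it. Denote by $Z_n^{(m)}$, $\mathcal Z_m$ and $\kappa_m$ the associated quantities. By (5.1), $\frac45V_J\le\kappa_m^2\le V_J$.

By (3.2) and (5.1), keeping only the pairs with $s<t<2s$,
$$\operatorname{Var}\mathcal Z_m\ge cB,\qquad B=\int s\,\frac{\Sigma_J(2s)^{3/2}}{\Sigma_J(s)^{1/2}}\,ds ,$$
where the integral is over $\{s>0:\Sigma_J(s)>0\}$. By Hölder's inequality,
$$\frac{V_J}8=\int_0^\infty s\,\Sigma_J(2s)\,ds\le B^{2/3}\Big(\frac{V_J}2\Big)^{1/3}.$$
Hence $\operatorname{Var}\mathcal Z_m\ge cV_J$. On the other hand, Gaussian concentration for the norm of $G$ gives $\|\mathcal Z_m\|_4\le C\kappa_m\le C\sqrt{V_J}$. If $\mathcal Z_m'$ is an independent copy of $\mathcal Z_m$, the Paley–Zygmund inequality yields
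$$\mathbb P\big(|\mathcal Z_m-\mathcal Z_m'|>c\sqrt m\big)>c .$$

We can therefore choose $n_m$ with the two following properties:

- two independent copies of $Z^{(m)}_{n_m}$ differ by more than $c\sqrt{mn_m}$ with probability at least $c$;
- with probability at least $1-2^{-m}$, we have $Z_k^{(m)}-\mathbb EZ_k^{(m)}\ge\sqrt{mk\ln\ln k}$ for some $k\in[m+2,n_m]$.

We then choose $v_{m+1}$ according to (5.3).

Let $X=X^{\bigcup_jI_j}$. We have $\mathbb E|X_k-X_k^J|\le\int_0^{v_{m+1}}Q$. Since $\int|\mathbf 1_{y\le t}-\mathbf 1_{y'\le t}|\,dt=|y-y'|$, it follows from (5.3) that
$$\mathbb E\max_{k\le n_m}|Z_k-Z_k^{(m)}|\le2^{-m}.$$
By the first property, the difference of two independent copies of $Z_n/\sqrt n$ is not tight, which rules out every centering. The second property and the Borel–Cantelli lemma give the last assertion.

*Proof of Item 2.* By Item 1, we may assume that (DMR) holds. Take $X=X^J$ with $J=(0,1/10)$. By (5.1) and (5.2), $\int\sqrt{\Gamma(t,t)}\,dt=\infty$. Theorem A, applied to $Z_n^K$ for every $K$, shows that $\mathbb EZ_n/\sqrt n\to\infty$. Since $\operatorname{Var}Z_n=O(n)$ by Theorem 3.2, $Z_n/\sqrt n$ tends to infinity in probability.

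*Proof of Item 3.* Again we may assume that (DMR) holds. Take $v_1<\min\{1/10,\alpha(1)/2\}$, so that $\ell\ge2$ on each $I_m$.

Let $X^{m,1}=X^{I_m}$. Let $X^{m,0}$ be defined in the same way from a second, independent Poisson process, with $\ell$ replaced by 1. Then $X^{m,0}$ is i.i.d. and has the same marginal distribution as $X^{m,1}$. Let $(\epsilon_k^m)_{k\in\mathbb Z}$, $m\ge1$, be stationary symmetric Markov chains on $\{0,1\}$, independent of each other and of the Poisson processes, with switching probabilities $2^{-m}/n_m$. Define
$$X_k=\sup_m X_k^{m,\epsilon_k^m}.$$

Let $\mathcal F_0$ be generated by the chains and by the Poisson points with $i\le0$. Conditionally on the chains, $X_k$ has the distribution of $X_0^{\bigcup_jI_j}$. The argument of Section 5.1 thus gives $\alpha_1\le\alpha$. The underlying system is a product of mixing systems, so it is ergodic. Hence $X\in\mathcal C_1$.

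It remains to choose the parameters. Let $K_0=0$ and $K_m=Q(u_m)$, so that $X^{j,e}_k\le K_m$ for $j\le m$. Given $v_m$, by (5.2) and the failure of (DM), we can choose $u_m$ such that
$$\Lambda_m:=\int_{K_{m-1}}^\infty\sqrt{\Sigma_{I_m}(t)}\,dt\ge m(1+K_{m-1}).$$
Let $S_n^{m,e}$ be the centered empirical sums of $X^{m,e}$, and set
$$\Delta_{m,n}=\frac1{\sqrt n}\int_{K_{m-1}}^\infty\big(|S_n^{m,1}(t)|-|S_n^{m,0}(t)|\big)\,dt .$$
At level $t$, the asymptotic variance is at least $\frac45\Sigma_{I_m}(t)$ for $e=1$, by (5.1). For $e=0$ it is at most $\frac12\Sigma_{I_m}(t)$, because $\ell\ge2$. Theorem A then gives $\lim_n\mathbb E\Delta_{m,n}\ge c\Lambda_m$. Since all the covariances are nonnegative, (5.1) also gives $\|\Delta_{m,n}\|_2\le2\Lambda_m$. By the Paley–Zygmund inequality, we can choose $n_m$ such that
$$\mathbb P(|\Delta_{m,n_m}|\ge c\Lambda_m)\ge c .$$
We then choose $v_{m+1}$ according to (5.3).

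Let $X'$ be obtained from $X$ by replacing $\epsilon^m$ by $1-\epsilon^m$. It has the same distribution as $X$; write $Z_n'$ for the associated variables. With probability at least $1-2^{-m}$, the chain $\epsilon^m$ is constant on $[1,n_m]$. On this event,
$$n_m^{-1/2}|Z_{n_m}-Z'_{n_m}|\ge|\Delta_{m,n_m}|-\rho_m ,$$
where $\rho_m$ accounts for the levels $t\le K_{m-1}$ and for the sequences $X^{j,e}$ with $j>m$. By (2.1) and (5.3),
$$\mathbb E\rho_m\le2K_{m-1}\sqrt{2\Sigma(0)}+2^{1-m}=o(\Lambda_m).$$
Since $\Lambda_m\to\infty$, the sequence $(Z_{n_m}-Z_{n_m}')/\sqrt{n_m}$ is not tight. As $Z_{n_m}$ and $Z'_{n_m}$ have the same distribution, no centering makes $Z_n/\sqrt n$ tight. ∎
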